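\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On Levi subgroups of ind-definable groups in $o$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
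\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\st}{st}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected ind-definable group, in an arbitrary $o$-minimal structure, has a maximal ind-definable semisimple subgroup, unique up to conjugacy. This was known for definable groups. We also determine the groups $P$ such that the Levi--Mal'cev theorem holds for all connected ind-definable groups with semisimple part $P$. Modulo a discrete centre, they are the products of groups of points of simple real groups over convex valuation rings. An example shows that in general there is no Levi decomposition.
\end{abstract}

\section{Introduction and preliminaries}

By the Levi--Mal'cev theorem, a connected Lie group is the product of its solvable radical and a maximal connected semisimple subgroup, and all such subgroups are conjugate. Conversano and Pillay \cite{CP} proved an analogue for definably connected groups in an $o$-minimal expansion of a real closed field. Their Levi subgroup need not be definable. It is {\em ind-definable semisimple}: it is ind-definable and connected, its centre is discrete, and the quotient by the centre is definable and semisimple. Fr\'econ \cite{F} extended the decomposition to definable groups in arbitrary $o$-minimal structures. Conversano \cite{C} gave another treatment, in terms of minimal perfect supplements of the radical.

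In these results the ambient group is definable, although the conclusion leads out of that class. Here we remove this hypothesis. The difficulty is that connected ind-definable subgroups are not determined by their Lie algebras. If $\cO$ is the ring of finite elements of a nonarchimedean real closed field $K$, then $SL_n(K)$, $SL_n(\cO)$ and its congruence subgroups all have the same Lie algebra. So the Levi--Mal'cev theorem for Lie algebras does not tell us that a conjugating element can be found inside the group.

We work in a sufficiently saturated $o$-minimal structure $M$; see Remark \ref{models} for other models. A {\em field} is a definable real closed field on an open interval of $M$. A {\em real group} is a simply connected semisimple algebraic group over the real algebraic numbers, with a fixed embedding in some $SL_N$ that is stable under transposition. We call a connected ind-definable group $S$ {\em hyperspecial}, borrowing a word from Bruhat--Tits theory, if $Z(S)$ is discrete and there is a definable isomorphism
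\[
S/Z(S)\cong \Ad H_1(\cO_1)\times\dots\times\Ad H_r(\cO_r).
\]
Here $H_i$ is an almost simple real group, $\cO_i$ is an ind-definable convex subring of a field $K_i$, and $\Ad H_i(\cO_i)$ is the image of $H_i(\cO_i)$ in the adjoint group. The ind-definable semisimple groups are those for which one can take $\cO_i=K_i$ for all $i$.

Every connected ind-definable group $G$ has a largest connected solvable normal ind-definable subgroup $R$, its {\em radical} (Lemma \ref{radical}).

\begin{Theorem}\label{main}
Let $G$ be a connected ind-definable group. Then $G$ has a maximal ind-definable semisimple subgroup $S$, and every ind-definable semisimple subgroup of $G$ is conjugate to a subgroup of $S$. Moreover:
\newline
(i) $RS/R$ is a maximal ind-definable semisimple subgroup of $G/R$. In particular $G=R\cdot S$ if and only if $G/R$ is ind-definable semisimple.
\newline
(ii) $Z(S)$ is finitely generated and contains $R\cap S$.
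\newline
All of this remains true with ``hyperspecial'' in place of ``ind-definable semisimple''.
\end{Theorem}

If $G$ is definable then $G/R$ is definable and semisimple, and we recover \cite[Theorem 1.1]{CP} and its extension to arbitrary $o$-minimal structures.

One might hope for a decomposition of every $G$, using a weaker notion of semisimplicity. Call a connected ind-definable subgroup $S$ a {\em Levi complement} if $G=R\cdot S$ and $R\cap S$ is discrete in $S$. Example \ref{example} is a perfect, definably generated group with no Levi complement. The next theorem gives the exact range of the Levi--Mal'cev theorem in terms of $G/R$.

\begin{Theorem}\label{sharp}
Let $P$ be a connected ind-definable group with trivial radical. The following are equivalent.
\newline
(a) $P$ is hyperspecial.
\newline
(b) Every connected ind-definable $G$ with $G/R$ definably isomorphic to $P$ has a Levi complement, unique up to conjugacy.
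\newline
(c) In every such $G$, any two Levi complements are conjugate.
\end{Theorem}

We do not classify the $P$ for which existence alone always holds.

As in \cite{CP}, we treat central extensions and linear groups separately and then combine them. Section 2 adapts the local analysis of \cite{PPS1} to ind-definable groups, and section 3 deals with central extensions. The main work is in sections 4 and 5, where we lift subgroups through solvable kernels and prove conjugacy in linear groups. The theorems are proved in section 6. We end this section with conventions and known facts.

\medskip
Definability is with parameters. An {\em ind-definable} set is a countable union of definable subsets of some $M^n$. By compactness, any definable subset lies in finitely many of them. A map is {\em definable} if its restrictions to definable subsets are. A subset is {\em compatible} ({\em discrete}) if it meets every definable subset in a definable (finite) set.

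A subgroup of an ind-definable group $G$ is {\em clopen} if every definable subset of $G$ is a finite union of definable sets, each inside one coset. Equivalently, it is compatible and of full dimension. $G$ is {\em connected} if it has no proper clopen subgroup. Clopen subgroups are preserved by images and preimages under surjective definable homomorphisms. Discrete normal subgroups of connected groups are central \cite[Lemma 2.4]{CP}.

\begin{Fact}\label{omin}
(i) \cite{PS2,E2} An ind-definable group has a group topology which agrees with that of $M^n$ near generic points. Definable homomorphisms are continuous. Ind-definable subgroups are closed and carry the induced topology. There is a smallest clopen subgroup, and it is connected. Quotients by compatible normal subgroups are ind-definable.
\newline
(ii) \cite{PS1} A nontrivial point of $M$ lies either in a field or in a {\em linear} interval, one whose induced structure is that of an interval in an ordered vector space over an ordered division ring. Closed intervals are stably embedded.
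\newline
(iii) \cite{OPP,PPS1,PPS2} Two fields with a definable bijection between subintervals are definably isomorphic. A centreless definable semisimple group is definably isomorphic to a finite product of groups $\Ad H_i(K_i)$.
\newline
(iv) \cite{E1,BO}, see \cite[\S3]{BEM}. In an $o$-minimal expansion of a field, let $U\to G$ be a surjective definable homomorphism of connected ind-definable groups with discrete kernel. Then the kernel is a quotient of the $o$-minimal fundamental group $\pi_1(G)$. Definable sets have finitely generated fundamental groups.
\end{Fact}

\begin{Fact}\label{alg}
Work in characteristic $0$.
\newline
(i) \cite[\S7]{B}, \cite{Mo} A linear Lie algebra and its algebraic hull have the same derived algebra. The radical of a perfect connected linear algebraic group is unipotent. Levi subgroups exist and are conjugate under the rational points of the unipotent radical.
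\newline
(ii) \cite[Theorem 3.4]{Pro} Given finitely many $n\times n$ matrices, the $\Q$-algebra $T$ generated by the traces of words in them is generated by finitely many such traces. The $T$-algebra generated by the matrices is a finite $T$-module.
\newline
(iii) \cite{Pra,T} Let $k$ be a field with a nontrivial henselian real valuation, and let $H$ be an isotropic almost $k$-simple group. Let $H(k)^+$ be generated by the unipotent elements of $H(k)$. Every proper open subgroup of $H(k)^+$ is bounded, and every proper normal subgroup is central.
\end{Fact}

If $k$ is real closed and $H$ in (iii) is a real group, then $H(k)^+=H(k)$. Indeed over $\R$ every element is a product of boundedly many unipotents, and this transfers to $k$.

\section{Ind-definability, Lie algebras, and the radical}

Two intervals are {\em orthogonal} if there is no definable bijection between subintervals. A continuous definable map from an interval to an orthogonal one is constant, by the monotonicity theorem. Linear intervals are orthogonal to fields. We identify definably isomorphic fields.

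\begin{Lemma}\label{local}
An ind-definable group $G$ is, near $1$, a direct product $U_0\times\dots\times U_m$ of definable local groups. Here $U_0$ is a product of linear intervals, and for $j\geq1$, $U_j$ is a $C^3$ local group over a field $K_j$, the $K_j$ being distinct. Definable homomorphisms respect these decompositions and are $C^3$ on the field factors. If $G$ is connected, each element of $G$ centralizes $U_0$ near $1$.
\end{Lemma}
\begin{proof}
Take independent generic $x,y\in G$ and put $z=xy$. Near $x$ the group is a cell, charted by $\dim G$ coordinates $x_i$. Each $x_i$ is definable over $(y,z)$, but not over $y$ or $z$ alone. So over suitable parameters it is a function of one coordinate of $y$ and one of $z$, locally strictly monotone in both. Hence $x_i$ is nontrivial, and lies in a field or a linear interval.

If two of these intervals are not orthogonal, translations in them give a definable homeomorphism between neighbourhoods of the base points. So, moving $x$ to $1$, we can chart a neighbourhood of $1$ by a product of powers of pairwise orthogonal intervals, each a field or linear. Continuous definable maps act block by block. This applies to multiplication and to homomorphisms. The usual argument by translation to generic points \cite{Pi,PPS1} is local, and gives smoothness on the field blocks.

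A definable subset of a linear block is a Boolean combination of linear inequalities, whose coefficients come from a fixed small set. So there is only a small set of germs of such subsets at the base point. By saturation, a definable family of maps on that block has finitely many germs. The elements of $G$ centralizing $U_0$ near $1$ therefore form a clopen subgroup.
\end{proof}

Write $L_{K_j}(G)$ for the Lie algebra of $U_j$, and $L_K(G)=0$ for other fields $K$. A definable homomorphism $f$ has constant rank on each field block, so $\ker df=L_K(\ker f)$. If $f$ is surjective then, by counting dimensions block by block, so is $df$.

An ind-definable subgroup of $GL_n(K)$ is connected if and only if it is definably path connected. This follows from cell decomposition and the closedness of subgroups.

\begin{Lemma}\label{product}
(i) For distinct fields $K_j$, a definable subset of $\prod_jK_j^{n_j}$ is a finite union of products of definable sets. A connected ind-definable $\Gamma\leq\prod_jGL_{n_j}(K_j)$ is the product of its projections.
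\newline
(ii) Let $\Gamma\leq GL_n(K)$ be connected ind-definable and $D\leq GL_n(K)$ definable. If $L_K(\Gamma)\subseteq L_K(D)$ then $\Gamma\leq D$.
\end{Lemma}
\begin{proof}
(i) By orthogonality, adding parameters from the other fields adds no elements of $K_j$ to a definable closure. So the type of an element of $K_j$ implies its type over any further such parameters. Induction on coordinates and compactness give the first statement. It implies that $\prod_j(\Gamma\cap GL_{n_j}(K_j))$ is clopen in $\Gamma$.

(ii) The image in $GL_n(K)/D$ of a definable path in $\Gamma$ has zero derivative outside a finite set, so is constant. Compare \cite[Lemma 4.1]{CP}.
\end{proof}

Let $G$ be connected. Put $\fg_j=L_{K_j}(G)$, with radical $\fr_j$, and let $\Gamma_j\leq\Aut(\fg_j)$ be the image of the adjoint representation. Its Lie algebra is $\ad\fg_j$. Let $\bG_j$ be the smallest algebraic group whose Lie algebra contains $\ad\fg_j$, and let $f_j:\bG_j\to\Aut(\fg_j/\fr_j)$ be the natural map. By Lemma \ref{product}(ii), $\Gamma_j\leq\bG_j(K_j)$.

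\begin{Lemma}\label{radical}
(i) $\Ad:G\to\prod_j\Gamma_j$ is surjective with kernel $Z(G)$.
\newline
(ii) The kernel of $f_j$ has solvable Lie algebra.
\newline
(iii) The identity component $R$ of the kernel of $G\to\prod_jf_j(\Gamma_j)$ is the largest connected solvable normal ind-definable subgroup of $G$. The group $G/R$ has discrete centre, Lie algebras $\fg_j/\fr_j$, and adjoint image $\prod_jf_j(\Gamma_j)$.
\end{Lemma}
\begin{proof}
(i) Surjectivity is Lemma \ref{product}(i). An element of the kernel centralizes every $U_j$ near $1$, so its centralizer is clopen.

(ii) By Fact \ref{alg}(i), the derived algebra of $\ker df_j$ lies in $\ker df_j\cap\ad\fg_j=\ad\fr_j$.

(iii) Being connected, $R$ maps into the identity component of each $\ker f_j$. So it is solvable by (i) and (ii). Each $f_j(\Gamma_j)$ is Zariski dense in the adjoint semisimple group $\Aut(\fg_j/\fr_j)^0$, so has no nontrivial solvable normal subgroup. This gives maximality. Finally $G/R\to\prod_jf_j(\Gamma_j)$ has discrete kernel, which gives the last sentence.
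\end{proof}

For definable $G$, the linearity of $G/Z(G)$ in (i) is due to Fr\'econ \cite{F}.

\section{Central extensions of hyperspecial groups}

Fix a field $K$. Let $\cO$ be its ring of finite elements. By saturation, a maximal subfield of $\cO$ is a copy of $\R$; fix one, and write $\st:\cO\to\R$ for the standard part.

Let $H$ be a real group, with real Lie algebra $\fh$. The group $H(\R)$ is connected. Representations of $H$ over $K$ correspond to those of $\fh$, and are isomorphic to real ones. Let $C$ be a maximal compact subgroup, and $A$ the positive part of a maximal split torus, with $H(K)=C(K)A(K)C(K)$. This is the Cartan decomposition, transferred from $\R$.

Fix a compact connected symmetric semialgebraic neighbourhood $\Omega$ of $1$ in $H(\R)$. Its powers exhaust the bounded sets, so $\Omega(K)$ generates $H(\cO)$. Thus $H(\cO)$ is connected. Suitable product maps are submersions and so cover real neighbourhoods of $1$. It follows that $H(\cO)$ is perfect, and is generated by the $\cO$-points of the root groups and of the centralizer of $A$.

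\begin{Lemma}\label{over}
Let $H=\prod_iH_i$ with $H_i$ almost simple, and let $H(\cO)\leq Q\leq H(K)$. Then $Q=\prod_iH_i(\cO_i)$ for convex subrings $\cO_i$, and $Q$ is perfect. If $Q$ is ind-definable, it is connected and the $\cO_i$ can be taken ind-definable.
\end{Lemma}
\begin{proof}
For compact $H_i$ put $\cO_i=K$. Otherwise, for a restricted root $\alpha$ of $H_i$ and $a\in A(K)\cap Q$, let $\cO_{\alpha,a}=\bigcup_{n\in\Z}\alpha(a)^n\cO$. These convex rings form a chain; let $\cO_i$ be their union. As $C(K)\leq H(\cO)$, the Cartan decomposition gives $Q\leq\prod_iH_i(\cO_i)$.

Let $Q_1$ be the normal closure of $H(\cO)$ in $Q$. Take a real homomorphism $SL_2\to H_i$ attached to $\alpha$. Conjugating by powers of $a$, we see that the preimage of $Q_1$ contains all elementary matrices over $\cO_{\alpha,a}$, hence $SL_2(\cO_{\alpha,a})$. So $Q_1$ contains $\alpha^\vee(t)$ and its Weyl conjugates, for all positive units $t$ of $\cO_{\alpha,a}$. The root system of $H_i$ is irreducible, so the conjugates of $\alpha^\vee$ span its cocharacters over $\Q$. Hence $Q_1$ contains $A(K)\cap H_i(\cO_i)$, and so $H_i(\cO_i)$. Therefore $Q=Q_1=\prod_iH_i(\cO_i)$, and the other assertions follow.
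\end{proof}

From now on $Q$ denotes an ind-definable group between $H(\cO)$ and $H(K)$, and $\rho$ a homomorphism of algebraic groups over $K$. We call a subgroup $\rho(Q)$ of $GL_n(K)$ {\em standard}. Dropping factors of $H$, we may assume $\ker\rho$ finite. Standard groups are hyperspecial, with finite centre.

For definable extensions, the discreteness in the next lemma is \cite[Corollary 5.3]{HPP}. The group theory is as in \cite[\S3]{CP}.

\begin{Lemma}\label{central}
Let $\bar S=\prod_j\bar S_j$, with $\bar S_j$ standard over distinct fields $K_j$. Let $E$ be ind-definable and $\pi:E\to\bar S$ a surjective definable homomorphism with central kernel $Z$. Then $S=[E,E]$ is the only perfect subgroup of $E$ mapping onto $\bar S$. It is hyperspecial, and $S/Z(S)\cong\bar S/Z(\bar S)$.
\end{Lemma}
\begin{proof}
As $\bar S$ is perfect, $\pi(S)=\bar S$. Any subgroup mapping onto $\bar S$ has derived subgroup $S$. This gives the first statement. A clopen subgroup of $S$ maps onto $\bar S$ and so contains $S$. Thus $S$ is connected. It remains to show that $Z\cap S$ is discrete in $S$, since then the preimage of $Z(\bar S)$ in $S$ is discrete and normal, hence is $Z(S)$.

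The product of $n$ commutators in $E$ factors through a definable map $w:\bar S^{2n}\to E$. By compactness it suffices to show that $w$ has finite image on each definable $Y\subseteq w^{-1}(Z)$. By Lemma \ref{product}(i) and cell decomposition, we need only show that $w$ is constant along a definable path $c$ in $Y$ which moves only the $K_j$-coordinates.

Put $\fe=L_{K_j}(E)$ and $\mathfrak z=L_{K_j}(Z)$. Then $\fe/\mathfrak z$ is semisimple and $E$ fixes $\mathfrak z$ pointwise. So $\fe=\mathfrak z\oplus[\fe,\fe]$, and $E$ acts trivially on $\fe/[\fe,\fe]$. Hence left-translated velocities of curves are additive under products, modulo $[\fe,\fe]$. The map $\pi$ is a submersion on the field blocks, so has local $C^1$ sections. Using these we see that $w\circ c$ is continuous and piecewise $C^1$, with velocity in $[\fe,\fe]$. As the curve lies in $Z$, its velocity is also in $\mathfrak z$, so it vanishes.
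\end{proof}

\begin{Lemma}\label{hyper}
Let $S$ be hyperspecial. Then $S$ is perfect, $Z(S)$ is finitely generated, and the image of any definable homomorphism $f:S\to GL_n(K)$ is standard.
\end{Lemma}
\begin{proof}
Group the factors by their fields to get $\pi:S\to\prod_j\Ad Q_j$ with kernel $Z(S)$. Given a definable $X\subseteq S$, choose a definable $Y\subseteq[S,S]$ with $\pi(Y)\supseteq\pi(X)$. As $Z(S)$ is discrete, finitely many central translates of $Y$ cover $X$. So $[S,S]$ is clopen and equals $S$ (this is the argument of \cite[Lemma 2.7]{CP}).

Let $S_j$ be the derived subgroup of $\pi^{-1}(\Ad Q_j)$. It is connected and perfect by Lemma \ref{central}. For $i\ne j$, the commutator map $S_i\times S_j\to Z(S)$ is a homomorphism in each variable, so is trivial. Thus $S$ is the product of the $S_j$, and $Z(S)$ is generated by the groups $Z(S)\cap S_j$. On definable subsets of $S_j$ the map $\pi$ has finite fibres, which we can order lexicographically. So $S_j$ is ind-definable in the structure induced on $K_j$, and $Z(S)\cap S_j$ is a quotient of $\pi_1(\Ad Q_j)$. The Iwasawa decomposition identifies $\Ad Q_j$ with the product of the definable group $\Ad C(K_j)$ and a convex set. (Use the simple roots as coordinates on $A$, and the logarithm on the unipotent factor.) Hence this fundamental group is finitely generated.

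Finally let $\pi_K:S\to\Ad Q$ be the factor over $K$, possibly trivial, with $Q\leq H(K)$. It identifies $L_K(S)$ with $\fh\otimes K$, so $df$ integrates to some $\rho:H\to GL_n$. By Lemma \ref{product}(ii), $(\pi_K,f)(S)\leq(\Ad,\rho)(H(K))$. The preimage $Q'$ of $(\pi_K,f)(S)$ in $H(K)$ satisfies $\Ad Q'=\Ad Q$. As $Q$ is perfect and contains the centre of $H(K)$, we get $Q'=Q$. So $f(S)=\rho(Q)$.
\end{proof}

Combining Lemmas \ref{product}, \ref{radical}(i), \ref{central} and \ref{hyper} gives:

\begin{Corollary}\label{corresp}
For connected $G$, the map $S\mapsto\Ad S$ is a bijection from the hyperspecial subgroups of $G$ to the products of standard subgroups of the $\Gamma_j$. It and its inverse respect inclusion and conjugacy. The ind-definable semisimple subgroups correspond to the definable products.
\end{Corollary}

\section{Lifting through solvable kernels}

Let $V$ be a representation of $H$ over $K$, with a real basis and the Euclidean norm. For a convex subgroup $I$ of $(K,+)$ put $V_I=\{u\in V:|u|\in I\}$.

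\begin{Lemma}\label{balls}
Let $V$ be irreducible and nontrivial, and $v\in V$. The additive group generated by the vectors $hv-v$, for $h\in H(\cO)$, is $V_{\cO|v|}$. Hence every $H(\cO)$-invariant additive subgroup of $V$ is some $V_I$, and $V/V_I$ has no nonzero $H(\cO)$-fixed element.
\end{Lemma}
\begin{proof}
Let $B$ be the simple real algebra of operators spanned by $H(\R)$. The operators $gx$, with $g\in H(\R)$ and $x\in\fh$, span a nonzero ideal, so they span $B$. Thus a suitable map $(h_l)\mapsto\sum_l(g_lh_l-g_l)$ is a submersion onto $B$ at the identity. By transfer, the operators $h-1$ generate $B\otimes\cO$ additively. Over $\R$, irreducibility and compactness give a bounded subset of $B$ which carries each unit vector onto a set containing the unit ball. This also transfers.
\end{proof}

\begin{Lemma}\label{abelian}
Let $V$ be irreducible, and let $\Delta\leq V\rtimes Q$ be an ind-definable subgroup projecting onto $Q$. Then $\Delta$ contains $vQv^{-1}$ for some $v\in V$.
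\end{Lemma}
\begin{proof}
If $V$ is trivial then $[\Delta,\Delta]=Q$. Otherwise $\Delta\cap V=V_I$, and we may assume $I\neq K$. The group $\Delta$ is given by a cocycle $b:Q\to V/V_I$. We want to make $b$ zero by conjugation.

{\em Step 1: the restriction to $H(\cO)$.} We use a rescaling argument, of a kind familiar from the stability of approximate homomorphisms. By compactness and definable choice, $b$ has a definable lift $\beta:\Omega^2(K)\to V$. The defects $\beta(gh)-\beta(g)-g\beta(h)$ lie in $V_I$, so are bounded in $K$. Now $\beta$ is continuous at some interior point of $\Omega(K)$. Translating, we see that it is bounded near every point of $\Omega(K)$. By curve selection it is bounded on $\Omega(K)$.

The definable function
\[
v\longmapsto\sup_{h\in\Omega(K)}|\beta(h)-(v-hv)|
\]
is continuous and tends to infinity with $|v|$. So it attains a minimum $\lambda$. After conjugating $\Delta$, we may assume it does so at $v=0$.

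Suppose $\lambda\notin I$. Then $I/\lambda$ consists of infinitesimals, and $c(h)=\st(b(h)/\lambda)$ is a well defined cocycle from $H(\cO)$ to the real form of $V$. It is bounded by $1$ on $\Omega(K)$. On the kernel of $H(\cO)\to H(\R)$ it is a bounded homomorphism, so is zero. Hence $c$ is a cocycle on $H(\R)$. Its graph over $\Omega$ is the standard part of a bounded definable set, so is compact by saturation. Thus $c$ is continuous, and complete reducibility gives a real vector $u$ with $c(h)=u-hu$. Then $|\beta(h)-\lambda(u-hu)|\leq\lambda/2$ on $\Omega(K)$, contradicting minimality. So $\lambda\in I$, and $b$ vanishes on $\Omega(K)$ and hence on $H(\cO)$.

{\em Step 2: the rest of $Q$.} By the Cartan decomposition it suffices to show $b(a)=0$ for $a\in A(K)\cap Q$. If both $h$ and $a^{-1}ha$ are in $H(\cO)$, then $hb(a)=b(ha)=b(a)$. In particular $A(\cO)$ fixes $b(a)$. So $b(a)$ has a representative in the zero weight space, and $b(a^{-1})=-a^{-1}b(a)=-b(a)$. Hence $h\in H(\cO)$ fixes $b(a)$ as soon as one of $a^{-1}ha$, $aha^{-1}$ is in $H(\cO)$. This covers the $\cO$-points of every root group and of the centralizer of $A$, and these generate $H(\cO)$. By Lemma \ref{balls}, $b(a)=0$.
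\end{proof}

\begin{Proposition}\label{lift}
Let $f:\bG\to\bG'$ be a homomorphism of linear algebraic groups over $K$ whose kernel has solvable Lie algebra. Let $\Gamma\leq\bG(K)$ be ind-definable, and let $\rho:H\to\bG'$ satisfy $\rho(Q)\leq f(\Gamma)$.
\newline
(i) There is $\sigma:H\to\bG$ with $f\sigma=\rho$ and $\sigma(Q)\leq\Gamma$.
\newline
(ii) Any two lifts of $\rho$ which map $H(\cO)$ into $\Gamma$ are conjugate by an element of $\Gamma\cap\ker f$.
\end{Proposition}
\begin{proof}
Form the fibre product of $f$ and $\rho$, and let $\mathbf D$ be the last term of the derived series of its identity component. Then $\mathbf D$ is perfect and maps onto $H$, with a kernel whose Lie algebra is solvable. As $H$ is simply connected, $\mathbf D=N\rtimes H$ with $N$ unipotent. The lifts of $\rho$ are the sections of $\mathbf D\to H$, and they are conjugate under $N(K)$.

Let $\Delta=\mathbf D(K)\cap(\Gamma\times Q)$. The pairs $(\gamma,q)\in\Gamma\times Q$ with $f(\gamma)=\rho(q)$ form a group projecting onto $Q$. Since $Q$ is connected and perfect, this persists on passing to the algebraic identity component and to derived subgroups. So $\Delta$ projects onto $Q$.

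Both parts follow by induction on $\dim N$. If $N\ne1$, choose an $H$-stable connected $N_1\geq[N,N]$ such that $V=N/N_1$ is an irreducible representation.

(i) By Lemma \ref{abelian} we can change the section so that the image of $\Delta$ in $V\rtimes Q$ contains $Q$. Then $\Delta\cap(N_1(K)\rtimes Q)$ projects onto $Q$, and we continue inside $N_1\rtimes H$.

(ii) Use the first lift to split $\mathbf D$, so that $H(\cO)\leq\Delta$. The second is its conjugate by some $n\in N(K)$. Put $N_\Delta=\Delta\cap N(K)$. Then $nhn^{-1}h^{-1}\in N_\Delta$ for all $h\in H(\cO)$. This condition is unchanged if $n$ is multiplied on the left by $N_\Delta$, or on the right by the centralizer of $H$ in $N(K)$. If $V$ is trivial, the centralizer maps onto $V$. If not, Lemma \ref{balls} shows that the image of $n$ in $V$ lies in the image of $N_\Delta$. Either way we can move $n$ into $N_1(K)$. Continuing, we reach $n=1$.
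\end{proof}

\section{The linear case}

Call $\Gamma\leq GL_n(K)$ {\em compactly generated} if it is generated by a closed, bounded, definably connected definable set containing $1$. Such a group is ind-definable and connected. Its {\em trace ring} $\cV$ is the smallest convex subring containing the traces of its elements.

\begin{Lemma}\label{trace}
Let $\Gamma$ be compactly generated. Then either $\cV=\cO$, or $\cV=\bigcup_n\lambda^n\cO$ where $\lambda$ is the infinite trace of an element of $\Gamma$. The $\cV$-span $\cA$ of $\Gamma$ is a finite $\cV$-module.
\end{Lemma}
\begin{proof}
Let $X$ be a symmetric generating set as in the definition. Choose in $X$ a basis of its $K$-span whose determinant has maximal absolute value. By Cramer's rule, $X$ lies in the $\cO$-span of this basis. Apply Fact \ref{alg}(ii) to the basis.
\end{proof}

A convex subring $\cV$ is a henselian valuation ring, and its maximal ideal $\fm$ consists of infinitesimals. Choose a maximal subfield $k$ of $\cV$ containing $\R$. It is real closed and maps isomorphically onto $\cV/\fm$. Finitely generated torsion-free $\cV$-modules are free. A {\em Lie lattice} is a Lie algebra $\Lambda$ over $\cV$ which is free of finite rank. We write $\bar\Lambda=\Lambda/\fm\Lambda$.

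\begin{Lemma}\label{hensel}
Let $\Lambda$ be a Lie lattice, $\fs$ a semisimple Lie algebra over $k$, and $\bar\psi:\fs\to\bar\Lambda$ a homomorphism.
\newline
(i) $\bar\psi$ lifts to a $k$-linear homomorphism $\fs\to\Lambda$.
\newline
(ii) Let $Y$ be an algebraic group over $k$, and $\Phi:Y\to\Aut(\Lambda)$ a morphism of schemes over $\cV$ with $\Phi(1)=1$. Suppose that its differential at $1$, modulo $\fm$, has image $\ad\bar\Lambda$. If $\psi,\psi'$ lift $\bar\psi$, then $\psi'=\Phi(y)\psi$ for some $y\in Y(\cV)$ with $y\equiv1$ modulo $\fm$.
\end{Lemma}
\begin{proof}
The scheme $X$ of homomorphisms from $\fs$ to $\Lambda$ is defined over a finitely generated $k$-subalgebra of $\cV$. The obstruction to lifting a point along a small extension of Artin local rings lies in a second cohomology group of $\fs$, with finite dimensional coefficients over the residue field. This vanishes by Whitehead's second lemma, so $X$ is smooth. By Whitehead's first lemma, the tangent space of the special fibre at $\bar\psi$ is $\{\ad(x)\bar\psi:x\in\bar\Lambda\}$. Hence the map $Y\to X$, $y\mapsto\Phi(y)\psi$, is smooth at the identity of the special fibre. Over a henselian local ring, a smooth rational point of the special fibre lifts \cite[18.5.17]{EGA}. Apply this to $X$ for (i), and to the fibre over $\psi'$ for (ii).
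\end{proof}

The next lemma is used for both theorems. The real-valued valuation in its proof is of the kind considered in \cite{KT}.

\begin{Lemma}\label{good}
Let $\fp\neq0$ be a semisimple Lie algebra over $K$, and let $P\leq\Aut(\fp)$ be compactly generated, with trace ring $\cV$. Let $\Lambda$ be a $P$-invariant Lie lattice spanning $\fp$. Suppose that $\bar\Lambda$ is semisimple and that each of its $P$-invariant subspaces is an ideal. Then there are decompositions $\fp=\fp'\oplus\fp''$ and $P=\Ad H'(\cV)\times P''$, where $H'$ is a real group with $\fh'\otimes K=\fp'\neq0$, and $P''\leq\Aut(\fp'')$.
\end{Lemma}
\begin{proof}
By transfer, $\bar\Lambda\cong\fh\otimes k$ for some real group $H$. By Lemma \ref{hensel}(i) we may identify $\Lambda$ with $\fh\otimes\cV$. Being connected, $P$ lies in $\Ad H(K)$. Its preimage $\tilde P$ lies in $H(\cV)$, since $\Ad$ is a finite morphism and $\cV$ is integrally closed.

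\medskip\noindent
{\em Claim. $\tilde P$ contains a ball about $1$ in $H(K)$ whose radius is a unit of $\cV$.}

\noindent
{\em Proof of claim.} Call an interval {\em long} if its length is a unit. Call a definable $C^2$ curve $c:[-r,r]\to P$ {\em tame} if $[-r,r]$ is long, $c(0)=1$, and the entries of $c'$ and $c''$ lie in $\cV$. Then $c'(0)\in\ad\Lambda\cong\Lambda$. The reductions of these velocities span a $P$-invariant subspace of $\bar\Lambda$, hence an ideal $\mathfrak q$.

Let $\fh_1$ be a simple ideal of $\fh$. The group $P$ acts nontrivially on $\fh_1\otimes k$, as lines in it are not ideals. So along some definable path in $P$, an entry in the $\fh_1$-block changes by a unit. Pass to a piece on which that entry is strictly monotone and still changes by a unit, and use it as the parameter.

A definable $\cV$-valued function on a long interval has its derivative in $\cV$ on a long subinterval. To see this, cut the interval into finitely many pieces on which the derivative is continuous and monotone. At a point in the middle third of the longest piece, the derivative lies between the difference quotients over the outer thirds. Apply this to the entries of our path and to their derivatives, and then translate. We get a tame curve whose reduced velocity has nonzero component in $\fh_1\otimes k$. Hence $\mathfrak q=\bar\Lambda$.

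Choose tame curves $c_1,\dots,c_d$ whose velocities reduce to a basis. Let $\ell:\End(\fh)\to\ad\fh$ be a real linear projection. Then $g\mapsto\ell(g-1)$ is a chart of $\Ad H(K)$ on a ball of positive real radius. The map $t\mapsto\ell(c_1(t_1)\cdots c_d(t_d)-1)$ has differential in $GL_d(\cV)$ at $0$, and its second derivatives are bounded by an element of $\cV$. By the inverse function theorem with its usual estimates, every sufficiently small ball about $0$ whose radius is a unit has image containing such a ball. This proves the claim.

\medskip
If $\cV=\cO$, the claim gives $\tilde P=H(\cO)$ and we are done. Otherwise $\tilde P$ contains the kernel of $H(\cV)\to H(k)$, and its image $\bar P$ is open in $H(k)$. Let $\lambda$ be as in Lemma \ref{trace}, with residue $\bar\lambda$. Then
\[
v(x)=-\inf\{q\in\Q:|x|\leq|\bar\lambda|^q\}
\]
is a nontrivial real valuation on $k$. It is henselian because its ring is convex, and it induces the order topology. Some element of $\bar P$ has adjoint trace $\bar\lambda$. It has an eigenvalue of negative valuation, so its powers are unbounded.

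Hence the projection of $\bar P$ to some almost simple factor $H'(k)$ is open and unbounded. This factor is isotropic, and by Fact \ref{alg}(iii) the projection is onto. So $\bar P\cap H'(k)$ is open and normal in $H'(k)$, and therefore equals it. Thus $\tilde P$ contains $H'(\cV)$, which is then a direct factor.
\end{proof}

We say that $\rho:H\to GL_n$ is {\em in} $\Gamma$ if $\rho(H(\cO))\leq\Gamma$. By the {\em image} of $\rho$ we mean its image as an algebraic group.

\begin{Proposition}\label{key}
Let $\rho_i:H_i\to GL_n$, for $i=1,2$, be representations of real groups over $K$. Let $\Gamma$ be generated by $\rho_1(H_1(\cO))$ and $\rho_2(H_2(\cO))$. Then there is $\rho$ in $\Gamma$ whose image contains $\Gamma$-conjugates of the images of $\rho_1$ and $\rho_2$.
\end{Proposition}
\begin{proof}
Let $\bG$ be the algebraic group generated by the two images. Its Lie algebra $\fg$ is generated by the $d\rho_i(\fh_i)$. We use induction on $d=\dim\fg$, the case $d=0$ being trivial.

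First we make a reduction. Let $f$ be a representation of $\bG$ whose kernel has solvable Lie algebra, and suppose the result holds for $f\rho_1,f\rho_2$. Then it holds for $\rho_1,\rho_2$. Indeed, let $\rho:H\to f(\bG)$ be given by the result, with finite kernel, and put $Q=\rho^{-1}(f(\Gamma))$. After conjugating each $\rho_i$ in $\Gamma$, we have $f\rho_i=\rho\tau_i$ for some $\tau_i:H_i\to H$, and $\tau_i(H_i(\cO))\leq Q$. Take $\sigma$ as in Proposition \ref{lift}(i). Then $\sigma\tau_i$ and $\rho_i$ are both lifts of $f\rho_i$ in $\Gamma$, so they are $\Gamma$-conjugate by Proposition \ref{lift}(ii).

\medskip\noindent
{\em Case 1: $\fg$ is not semisimple.} Apply the reduction to the quotient of $\bG$ by its radical, and use induction.

\medskip\noindent
{\em Case 2: $\fg$ is semisimple.} Applying the reduction to the adjoint representation, we may assume $\Gamma\leq\Aut(\fg)$. Write $d\rho_i=\ad\circ\varphi_i$ with $\varphi_i:\fh_i\to\fg$. The group $\Gamma$ is compactly generated; let $\cV,\cA$ be as in Lemma \ref{trace}.

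The real span of $\rho_i(H_i(\R))$ is the real algebra generated by $d\rho_i(\fh_i)$, and $\rho_i$ is a real morphism into it. So $\cA$ is the $\cV$-algebra generated by the $d\rho_i(\fh_i)$. Therefore
\[
\Lambda=\cA\cdot(\varphi_1(\fh_1)+\varphi_2(\fh_2))
\]
is the Lie algebra over $\cV$ generated by the $\varphi_i(\fh_i)$. It is a finite $\cV$-module, so a Lie lattice spanning $\fg$. Moreover $\rho_i:H_i\to\Aut(\Lambda)$ is defined over $\cV$, and the $\Gamma$-invariant subspaces of $\bar\Lambda$ are its ideals.

If $\bar\Lambda$ is semisimple, Lemma \ref{good} gives $\Gamma=\Ad H'(\cV)\times\Gamma''$. Apply the induction hypothesis to the projections of the $\rho_i$ to the second factor. The product of the resulting representation with the adjoint representation of $H'$ is as required.

Suppose then that $\bar\Lambda$ is not semisimple. Embed it in some $\mathfrak{gl}_m(k)$ by Ado's theorem, and integrate the reductions $\bar\varphi_i$ to representations $\bar\rho_i$ over $k$. Over $K$ these generate an algebraic group with Lie algebra $\bar\Lambda\otimes_kK$. This has dimension $d$ and is not semisimple, so Case 1 applies to it. We get words $w_1,w_2$ in elements of $H_1(\cO)$ and $H_2(\cO)$ with the following property. When the words are evaluated through $\bar\rho_1,\bar\rho_2$, the two algebras $\Ad(w_i)\bar\varphi_i(\fh_i)$ lie in a common semisimple subalgebra.

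Fix the shapes of the words and an integer bound on their letters. The existence of such letters and such a subalgebra is then a first order statement about ordered fields, with parameters in $k$. So we may take the letters in the groups $H_i(\cO\cap k)$, and the subalgebra to be some $\fs\subseteq\bar\Lambda$. Note that $\dim\fs<d$.

Evaluate the same words through $\rho_1,\rho_2$ to get $\gamma_1,\gamma_2\in\Gamma$. The reduction of $\rho_i$ is $\Ad\circ\bar\rho_i$, as both have the same differential. So $\psi_i=\gamma_i\varphi_i$ has reduction $\bar\psi_i$ with values in $\fs$. By Lemma \ref{hensel}(i), lift the inclusion of $\fs$ to $\iota:\fs\to\Lambda$. Then $\psi_i$ and $\iota\bar\psi_i$ have the same reduction.

We claim that they are $\Gamma$-conjugate. Choose finitely many $\delta_l\in\Gamma$ and $i_l\in\{1,2\}$ such that the spaces $\delta_l\varphi_{i_l}(\fh_{i_l})$ span $\Lambda$. Put
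\[
Y=\prod_lH_{i_l},\qquad \Phi(y)=\prod_l\delta_l\rho_{i_l}(y_l)\delta_l^{-1}.
\]
Lemma \ref{hensel}(ii) applies and gives a conjugating element $\Phi(y)$ with $y\equiv1$ modulo $\fm$. As $\fm\subseteq\cO$, we have $y\in Y(\cO)$, and so $\Phi(y)\in\Gamma$.

Thus suitable $\Gamma$-conjugates of $\varphi_1$ and $\varphi_2$ take values in the proper subalgebra $K\iota(\fs)$ of $\fg$. The induction hypothesis for the corresponding conjugates of $\rho_1,\rho_2$ finishes the proof.
\end{proof}

\begin{Corollary}\label{linear}
An ind-definable $\Gamma\leq GL_n(K)$ has a maximal standard subgroup which contains a $\Gamma$-conjugate of every standard subgroup. The same is true for definable standard subgroups.
\end{Corollary}
\begin{proof}
Choose $\rho:H\to GL_n$ in $\Gamma$ with finite kernel and $\dim H$ maximal. Put $Q=\rho^{-1}(\Gamma)=\prod_iH_i(\cO_i)$. Let $\rho'(Q')\leq\Gamma$ be standard. By Proposition \ref{key} and maximality of the dimension, the image of $\rho$ contains a $\Gamma$-conjugate of the image of $\rho'$. After conjugating we have $\rho'=\rho\tau$, and $\tau(Q')\leq Q$. So $\rho'(Q')\leq\rho(Q)$. If instead $\rho'(Q')$ contains $\rho(Q)$, then the images are equal for dimension reasons, and again $\rho'(Q')\leq\rho(Q)$. This proves the first statement.

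For the second, let $C_i$ be the maximal compact subgroup of $H_i$. Put $D_i=H_i(K)$ if $\cO_i=K$, and $D_i=[C_i,C_i](K)$ otherwise. Then $\rho(\prod_iD_i)$ is definable and standard. Any definable standard subgroup is conjugate to some $\rho\tau(H'(K))$ with $\tau(H'(K))\leq Q$. Let $F$ be the projection of $\tau(H'(K))$ to a factor with $\cO_i\ne K$. It is perfect and semialgebraic, and $s=\sup_{g\in F}\|g\|$ lies in $\cO_i$, where $\|\cdot\|$ is the operator norm.

Over $\R$, a subgroup of $H_i(\R)$ with norms at most $s$ fixes the circumcentre of the orbit of the base point in the symmetric space. The distance from the base point to its translate by $g$ is comparable to $\log\|g\|$. So the subgroup is conjugated into $C_i$ by an element of norm at most $s^e$, where the integer $e$ depends only on $H_i$. By transfer, an element of $H_i(\cO_i)$ conjugates $F$ into $C_i(K)$, and hence into $D_i$. So every definable standard subgroup is conjugate into $\rho(\prod_iD_i)$, which is then maximal for dimension reasons.
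\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
We treat both versions together. Apply Corollary \ref{linear} to each $\Gamma_j$. By Corollary \ref{corresp} we get a maximal subgroup $S$ of the required kind, containing a conjugate of every other one.

(i) Put $P=G/R$. By Lemma \ref{radical}(iii) its adjoint image is $\prod_jf_j(\Gamma_j)$. Let $S'\leq G$ be hyperspecial, with $\Ad S'=\prod_j\sigma_j(Q_j)$. Its image in $P$ is perfect and has adjoint image $\prod_jf_j\sigma_j(Q_j)$. By Lemma \ref{central}, that image is the hyperspecial subgroup of $P$ corresponding to this product. By Lemma \ref{radical}(ii) and Proposition \ref{lift}(i), every hyperspecial subgroup of $P$ arises in this way. The ind-definable semisimple case is the case $Q_j=H_j(K_j)$ for all $j$.

So every subgroup of $P$ of the required kind is conjugate into $RS/R$. Applying this to a maximal one shows that $RS/R$ is maximal.

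(ii) Finite generation is Lemma \ref{hyper}. By Zariski density, $S/Z(S)$ has no nontrivial solvable normal subgroup. Hence $R\cap S\leq Z(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Assume (a), and let $S$ be a maximal hyperspecial subgroup of $G$. By Theorem \ref{main} it is a Levi complement. Let $S'$ be another. The map $S'\to\Ad P$ is surjective with discrete kernel, so $S'$ is hyperspecial. After conjugating, $S'\leq S$. Then $S=(R\cap S)S'=Z(S)S'$, and $S=S'$ because $S$ is perfect. This gives (b), and clearly (b) implies (c).

Assume (c). By Lemma \ref{radical}, $Z(P)$ is discrete, $P/Z(P)=\prod_j\Gamma_j$, and the Lie algebras of $P$ are semisimple. Fix one of them, $\fp$ over $K$, with corresponding group $\Gamma$. We must show that $\Gamma=\Ad Q$ for some $Q$.

Under conjugation, write $\End(\fp)=E_0\oplus W$, where $E_0$ is the commutant of $\ad\fp$ and $W$ is its invariant complement. As $\Gamma$ is Zariski dense in $\Aut(\fp)^0$, it fixes no nonzero vector of $W$. Let $P$ act on $\End(W)$ by left composition; again no nonzero vector is fixed. Let $J\subseteq\End(W)$ be the $\cO$-span of the operators $g-1$, for $g\in\Gamma$. It is ind-definable, convex and invariant.

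So $G=J\rtimes P$ is connected, with radical $J$. With $v=\mathrm{id}_W$, the subgroups $\{(0,g):g\in P\}$ and $\{(v-gv,g):g\in P\}$ are Levi complements. By (c) they are conjugate, necessarily by some $u\in J$. Then $v-u$ is fixed, so $v\in J$. Hence there are finitely many $c_l\in\cO$ and $g_l\in\Gamma$ such that
\[
\sum_lc_l=1,\qquad \theta:e\mapsto\sum_lc_l\,g_leg_l^{-1}\ \text{ is the projection of $\End(\fp)$ onto $E_0$.}\tag{$*$}
\]
Joining the $g_l$ to $1$ by definable paths, we find a compactly generated $\Gamma_0\leq\Gamma$ containing them.

We show by induction on $\dim\fp$ that any compactly generated $\Gamma_0\leq\Aut(\fp)$ containing elements as in $(*)$ contains $\Ad H(\cO)$, for some real group $H$ with $\fh\otimes K=\fp$. Lemma \ref{over} then gives (a).

Let $\cV$ be the trace ring of $\Gamma_0$. By Lemma \ref{trace}, each simple ideal $\fp_i$ is spanned by a free $\Gamma_0$-invariant $\cV$-module $\Lambda_i$ of finite rank. Rescale it so that its largest structure constant has absolute value $1$. Then $\Lambda_i$ is a Lie lattice and $\bar\Lambda_i$ is not abelian. Put $\Lambda=\bigoplus_i\Lambda_i$.

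Let $U\subseteq\bar\Lambda$ be $\Gamma_0$-invariant, and lift a projection onto $U$ to $e\in\End(\Lambda)$. Each $g_leg_l^{-1}$ reduces to a projection onto $U$. By $(*)$, so does $\theta(e)\in E_0\cap\End(\Lambda)$. Now $E_0$ is a product of copies of $K$ and $K(\sqrt{-1})$, one for each $\fp_i$. So on $\fp_i$, the operator $\theta(e)$ has a single eigenvalue or a single conjugate pair of eigenvalues. Its idempotent reduction is therefore $0$ or $1$ on $\bar\Lambda_i$. Hence $U$ is a sum of some of the $\bar\Lambda_i$.

In particular invariant subspaces are ideals, and no nonzero one is abelian. A nonzero radical would contain a nonzero characteristic abelian ideal, so $\bar\Lambda$ is semisimple. Lemma \ref{good} gives $\Gamma_0=\Ad H'(\cV)\times\Gamma_0''$. The group $\Gamma_0''$ is compactly generated and inherits $(*)$, so the induction hypothesis applies to it.
\end{proof}

Existence of a Levi complement can also fail.

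\begin{Example}\label{example}
Let $t\in K$ be a positive infinitesimal, and put
\[
B=\cO[u]/(u^2(u-t)),\qquad G=SL_2(B).
\]
The ring $B$ is local and free of rank $3$ over $\cO$. So $G$ is ind-definable, and is generated by the elementary matrices whose off-diagonal entry has coordinates in $[-1,1]$. Hence it is connected, definably generated and perfect.

In $B\otimes K$ put $e=u^2/t^2$ and $j=u(u-t)$. Then $e^2=e$, $j^2=uj=0$ and $u=te-j/t$. Each $g\in SL_2(B\otimes K)$ is uniquely $(1+b(g)j)\bar g$, with $b(g)\in\mathfrak{sl}_2(K)$ and $\bar g\in SL_2(K+Ke)$. The radical of $G$ is $R=1+\mathfrak{sl}_2(\cO)j$.

Suppose $S$ is a Levi complement. Its Lie algebra is a Levi subalgebra. By Mal'cev's theorem and Lemma \ref{product}(ii), $S$ lies in the conjugate of $SL_2(K+Ke)$ by some $1+vj$. Write $g_0$ for the value of $g$ at $u=0$. From $G=R\cdot S$ we get
\[
b(g)\in v-g_0vg_0^{-1}+\mathfrak{sl}_2(\cO)\qquad\text{for all }g\in G.
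\]
But $g=1+uE_{12}$ has $g_0=1$ and $b(g)=-E_{12}/t\notin\mathfrak{sl}_2(\cO)$. So $G$ has no Levi complement.
\end{Example}

\begin{Remark}\label{models}
Theorem \ref{main} descends to any elementary substructure $M_0$ over which $G=\bigcup_nX_n$ is defined. The charts of Lemma \ref{local} can be chosen over $M_0$, and the sets $\Omega$ over the real algebraic numbers. The subgroup $S$ is determined by representations $\rho_j$ of maximal dimension of image, subject to $\rho_j(\Omega(K_j))$ lying in the adjoint image of some $X_n$. In the ind-definable semisimple version, replace $\Omega(K_j)$ by $H_j(K_j)$. For fixed $n$ these are first order conditions on the $d\rho_j$, so $S$ can be chosen over $M_0$. A subgroup of the required kind lies in a maximal one exactly when the same inclusion holds for their adjoint Lie algebras. This is also first order, so conjugating elements can be found in $G(M_0)$. The equality $G=R\cdot S$ descends by compactness.
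\end{Remark}

\end{document}
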